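\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\def\bQ{{\mathbb Q}}
\def\bR{{\mathbb R}}
\def\bZ{{\mathbb Z}}
\def\oQ{{\overline Q}}
\def\del{{\partial}}

\begin{document}

\title{Fibered simple knots via a quadratic form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\noindent {\bf Abstract.}
Greene and Luecke showed that a simple knot in $L(p,q)$ fibers exactly when its homological order divides none of the remainders in the Euclidean algorithm for $(p,q)$.
We give a short proof of this theorem and of their formula for the leading coefficient of the Alexander polynomial.
The problem is to count the minima of a periodic sequence.
We write the sequence as a difference of two values of a quadratic form, expand the difference as a sum with one term for each step of the algorithm, and minimize term by term.
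This also yields closed formulas for the positions of the minima and for the breadth of the Alexander polynomial.
\medskip

\section{Introduction.}

\subsection{Background.}

Take meridian disks for the two Heegaard solid tori of a lens space, with boundaries meeting minimally.
Joining two of the intersection points by an arc in each disk produces a {\bf simple knot}.
These knots come from Berge's study of lens space surgeries \cite{berge}, and they remain central to that subject \cite{gll,rasmussen}.
A knot {\bf fibers} if its exterior is a surface bundle over the circle, and its {\bf order} is that of the class it represents in first homology.

Ozsv\'ath and Szab\'o showed that a simple knot fibers when it generates the first homology \cite{os:lens}.
Cebanu asked whether the same is true for simple knots of order $m$ in lens spaces of order $m^2$ \cite{cebanu}.
Greene and Luecke answered him in the affirmative by determining all of the fibered simple knots \cite{gl}.
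By work of Ni and Wu, their answer extends to all Floer minimal knots in lens spaces \cite[Corollary 5.3]{niwu}.

\subsection{The main result.}

Let $p>q>0$ be coprime.
Put $r_{-1}=p$ and $r_0=q$, and record the Euclidean algorithm as
\begin{equation}
\label{eq: euclid}
r_{j-2}=d_j r_{j-1}+r_j \quad (1\le j\le n), \qquad r_0>r_1>\dots>r_{n-1}=1, \quad r_n=0.
\end{equation}
We call $r_1,\dots,r_{n-1}$ the {\bf remainders} and $d_1,\dots,d_n$ the {\bf coefficients}.

\begin{thm}[Greene--Luecke {\cite[Theorem 1.1]{gl}}]
\label{thm: fiber}
Let $K\subset L(p,q)$ be a simple knot of order $\theta$.
Then $K$ fibers if and only if $\theta$ divides none of the remainders.
\end{thm}

\noindent
Since $\theta$ divides $p$, the condition says that $\theta$ is not a {\em harmonic} of $(p,q)$, in the language of \cite{gl}.

Classical theorems of Brown and Stallings reduce Theorem \ref{thm: fiber} to counting the minima of a sequence, and we make the same reduction as in \cite{gl,os:lens}.
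The difficulty lies in the count.
Greene and Luecke carry it out in two stages \cite[Sections 2--4]{gl}.
A geometric argument with linking numbers shows that minima come in arithmetic progressions.
A recursion with many cases then traps the minima in smaller and smaller intervals.
We know of no other proof in the literature.
Our purpose is to replace both stages by a single inequality, Proposition \ref{prop: inequality}, whose case of equality lists the minima.
The argument is elementary and uses no result from \cite{gl}.

\subsection{Essential notation.}
\label{ss: notation}

Write $L(p,q)=V_\alpha\cup_\Sigma V_\beta$, where $V_\alpha$ and $V_\beta$ are solid tori with meridian disks $D_\alpha$ and $D_\beta$.
The oriented curves $\alpha=\del D_\alpha$ and $\beta=\del D_\beta$ cross at points $z_x$, $x\in\bZ/p$, all of one sign.
These points appear as $z_0,z_1,z_2,\dots$ along $\alpha$ and as $z_0,z_q,z_{2q},\dots$ along $\beta$.
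For $0<k<p$, the simple knot $K(p,q,k)$ consists of an arc in each disk joining $z_0$ to $z_k$.
Its order is $\theta=p/\gcd(p,k)>1$.

Let $0<l<p$ satisfy $lq\equiv k\pmod p$, and set
\[
t=l\theta/p, \qquad S=\{q,2q,\dots,lq\}\subset\bZ/p.
\]
Thus $t$ is an integer coprime to $\theta$, and $0<t<\theta$.
Since $pt=l\theta$, there is a unique function $g:\bZ/p\to\bZ$ with $\min g=0$ and
\begin{equation}
\label{eq: jump}
g(x)-g(x-1)=\begin{cases} t, & x\notin S,\\ t-\theta, & x\in S.\end{cases}
\end{equation}
The list $g(0),\dots,g(p-1)$ is the sequence denoted $S(p,q,k)$ in \cite{gl}.

Write $[x]\in\{0,\dots,p-1\}$ for the residue of $x$ modulo $p$ and $\{s\}\in[0,1)$ for the fractional part of a real number $s$.
For $1\le j\le n$, define
\[
\lambda_j=\{l r_{j-1}/p\}=\{t r_{j-1}/\theta\}, \qquad\text{and let}\qquad J=\{j : \lambda_j=0\}=\{j : \theta\mid r_{j-1}\}.
\]
Consecutive terms of $r_{-1},r_0,\dots,r_{n-1}$ are coprime, $\theta$ divides $r_{-1}$, and $r_{n-1}=1$.
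Hence {\em $J$ contains neither $1$, nor $n$, nor two consecutive indices}.
In particular, $J$ is empty if and only if $\theta$ divides none of the remainders.
Finally, let $E$ be the set of $e\in\bZ^n$ such that $0\le e_j\le d_j$ for $j\in J$ and $e_j=0$ for $j\notin J$.

\subsection{Secondary results.}

We obtain Theorem \ref{thm: fiber} from the following description of the minima.

\begin{thm}
\label{thm: minima}
The numbers
\[
x_e=\sum_{j=1}^n (e_j+d_j\lambda_j)\,r_{j-1}, \qquad e\in E,
\]
are integers, they are distinct modulo $p$, and they represent precisely the points where $g$ is least.
Thus $g$ attains its minimum $\prod_{j\in J}(d_j+1)$ times.
It attains its maximum equally often, and
\[
\max g=\theta\sum_{j=1}^n d_j\lambda_j(1-\lambda_j).
\]
\end{thm}

\noindent
The number of minima is \cite[Theorem 1.7]{gl}.
The formulas for $x_e$ and $\max g$ do not appear in that paper.

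\medskip
\noindent
{\em Example.}
For $(p,q,k)=(46,17,23)$, we have $\theta=2$, $(r_0,\dots,r_4)=(17,12,5,2,1)$, coefficients $(2,1,2,2,2)$, and $\lambda=(\frac12,0,\frac12,0,\frac12)$.
Hence $x_e=23+12e_2+2e_4$ with $0\le e_2\le 1$ and $0\le e_4\le 2$.
The six minima counted in \cite{gl} therefore lie at $23,25,27,35,37,39$, and $\max g=3$.

\begin{cor}
\label{cor: alexander}
The Alexander polynomial of $K(p,q,k)$ has leading coefficient $\pm\prod_{j\in J}(d_j+1)$ and breadth $1-\theta+\theta\sum_{j=1}^n d_j\lambda_j(1-\lambda_j)$.
\end{cor}

\subsection{Complements.}

The remarks in this subsection are not needed for the proofs.

{\em Correction terms.}
The function $\oQ$ of Lemma \ref{lem: descent} obeys the difference equation that Lee and Lipshitz found for the Heegaard Floer correction terms of a lens space \cite[Corollary 5.2]{ll}.
It therefore agrees with them up to sign and an additive constant.
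The link between fibering and differences of correction terms is due to Ni and Wu \cite[Proposition 5.2]{niwu}, and Greene and Luecke mention it as a route they considered and did not take.
Ozsv\'ath and Szab\'o computed the correction terms of branched double covers of alternating links by means of a quadratic form \cite{os:double}, and Greene described the optimal vectors by orientations of the Tait graph \cite{greene}.
That description led us to identity \eqref{eq: key}.
For a two-bridge link, the digit $c_j$ below counts the positively oriented edges in the $j$-th twist region.

{\em Genus.}
Greene and Luecke construct a taut rational Seifert surface $F$ for $K(p,q,k)$ and show that $1-\chi(F)$ is the breadth of the Alexander polynomial \cite[Theorem 1.8 and its proof]{gl}.
Corollary \ref{cor: alexander} thus evaluates $\chi(F)$ in closed form.
When $\theta=2$, it says that $2-\chi(F)$ is half the sum of the $d_j$ for which $r_{j-1}$ is odd.
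This is Bredon and Wood's expression for the least genus of a non-orientable surface in $L(p,q)$ \cite{bw}.

\subsection{Organization.}

Section \ref{s: form} introduces the quadratic form and proves the inequality.
Section \ref{s: minima} expresses $g$ in terms of the form and proves Theorem \ref{thm: minima}.
Section \ref{s: fibering} contains the classical topology which leads from there to Theorem \ref{thm: fiber} and Corollary \ref{cor: alexander}.

\section{Strings and a quadratic form.}
\label{s: form}

\subsection{Strings and their values.}

Let $d=(d_1,\dots,d_n)$ and $r=(r_0,\dots,r_{n-1})$.
A {\bf string} is a vector $c\in\bZ^n$ with $0\le c_j\le d_j$ for all $j$, and its {\bf value} is
\[
v(c)=r\cdot c=\sum_{j=1}^n c_j r_{j-1}.
\]
Strings are expansions in the style of Ostrowski \cite{ostrowski}, without the rule that makes such expansions unique.

\begin{lem}
\label{lem: strings}
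For $1\le j\le n+1$, we have
\begin{equation}
\label{eq: tail}
\sum_{i=j}^n d_i r_{i-1}=r_{j-2}+r_{j-1}-1.
\end{equation}
Every integer $0\le x<p$ is the value of a string with $c_1<d_1$.
\end{lem}

\begin{proof}
We claim that the sums $\sum_{i\ge j}c_ir_{i-1}$, for $c$ a string, are exactly the integers in $[0,r_{j-2}+r_{j-1})$.
This is true for $j=n+1$.
It passes from $j+1$ to $j$ because, by \eqref{eq: euclid}, the translates of $[0,r_{j-1}+r_j)$ by $0,r_{j-1},\dots,d_jr_{j-1}$ have union $[0,r_{j-2}+r_{j-1})$.
The largest sum gives \eqref{eq: tail}.
For $j=1$, the translates other than the last have union $[0,p)$.
\end{proof}

\subsection{Matrices associated to the Euclidean algorithm.}

For $u\in\bR^n$, we adopt the convention $u_0=u_{n+1}=0$.
Define $n\times n$ matrices $N$ and $M$ by
\[
(Nu)_j=d_ju_j+u_{j+1}-u_{j-1}, \qquad (Mu)_j=(-1)^{j-1}(Nu)_j.
\]
Then $M$ is symmetric, while $N$ is the sum of the diagonal matrix with entries $d_j$ and a skew-symmetric matrix.
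In particular, $u\cdot Nu=\sum_j d_ju_j^2$, so $N$ and $M$ are invertible.
With $\varepsilon=(1,0,\dots,0)$, the equations \eqref{eq: euclid} read $Nr=Mr=p\varepsilon$.
Taking transposes, we obtain
\begin{equation}
\label{eq: transpose}
r\cdot Mu=pu_1, \qquad r\cdot Nu=2\sum_{j=1}^n d_ju_jr_{j-1}-pu_1.
\end{equation}
For a string $c$, define
\[
Q(c)=(c-d/2)\cdot M^{-1}(c-d/2).
\]

To compare two strings $c$ and $c'$, we use the {\bf coordinates} $(b,u)$ of the pair $(c,c')$, defined by
\[
u=M^{-1}(c'-c), \qquad b_j=\begin{cases} c_j, & j \text{ odd},\\ c'_j, & j\text{ even}.\end{cases}
\]
Note that $b$ is again a string.
Of the two entries $c_j$ and $c_j'$, one is $b_j$ and the other is $b_j+(Nu)_j$.
Therefore
\begin{equation}
\label{eq: sum and difference}
c'-c=Mu \qquad\text{and}\qquad c'+c=2b+Nu.
\end{equation}
Pairing these equations with $r$ and using \eqref{eq: transpose} gives
\begin{equation}
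\label{eq: values}
v(c')-v(c)=pu_1 \qquad\text{and}\qquad v(c')=\sum_{j=1}^n (b_j+d_ju_j)\,r_{j-1}.
\end{equation}

\subsection{The inequality.}

Let $f(s)=s(s-1)$.

\begin{prop}
\label{prop: inequality}
Let $(c,c')$ be a pair of strings with coordinates $(b,u)$, and suppose that $v(c')-v(c)\equiv mq\pmod p$, where $m\in\bZ$.
Then $\{u_j\}=\{mr_{j-1}/p\}$ for all $j$, and
\[
Q(c')-Q(c)\ \ge\ \sum_{j=1}^n d_j\, f\big(\{mr_{j-1}/p\}\big).
\]
Equality holds if and only if, for all $j$,
\begin{equation}
\label{eq: equality}
b_j>0 \implies -1\le u_j\le 0 \qquad\text{and}\qquad b_j<d_j\implies 0\le u_j\le 1.
\end{equation}
\end{prop}

\begin{proof}
The vector $Mu$ is integral, and hence so is $Nu$.
The entries of $Nu$ with $j\ge 2$ give $u_{j-1}\equiv d_ju_j+u_{j+1}\pmod 1$.
Comparing with \eqref{eq: euclid} and working down from $j=n$, we find that $u_j\equiv r_{j-1}u_n\pmod 1$ for all $j$.
The first entry of $Nu$ now shows that $pu_n$ is an integer.
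Moreover, $q\cdot pu_n\equiv pu_1\equiv mq\pmod p$ by \eqref{eq: values}, so $pu_n\equiv m\pmod p$.
This proves the first assertion.

The symmetry of $M$ and \eqref{eq: sum and difference} yield
\[
Q(c')-Q(c)=u\cdot(c'+c-d)=u\cdot Nu+u\cdot(2b-d)=\sum_{j=1}^n\big(d_ju_j^2+(2b_j-d_j)u_j\big).
\]
That is,
\begin{equation}
\label{eq: key}
Q(c')-Q(c)=\sum_{j=1}^n\Big(b_j\,f(u_j+1)+(d_j-b_j)\,f(u_j)\Big).
\end{equation}
If $0\le s\le 1$, then $f(s)=f(\{s\})$, and otherwise $f(s)>0\ge f(\{s\})$.
Apply this to $s=u_j+1$ and $s=u_j$.
As the weights $b_j$ and $d_j-b_j$ are non-negative, we obtain the inequality and its case of equality.
\end{proof}

\section{The minima of the sequence.}
\label{s: minima}

\subsection{The sequence as a difference.}

\begin{lem}
\label{lem: descent}
There is a function $\oQ:\bZ/p\to\bQ$ such that $Q(c)=\oQ(v(c))$ for every string $c$.
If $h(x)=\oQ(x)-\oQ(x-k)$, then $g-\frac\theta2h$ is constant.
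\end{lem}

\begin{proof}
Suppose that $v(c)\equiv v(c')\pmod p$.
Proposition \ref{prop: inequality} with $m=0$ gives $Q(c')\ge Q(c)$, and exchanging the strings gives equality.
Every residue is represented by a string, by Lemma \ref{lem: strings}, so $\oQ$ is well defined.

Given $x$, use Lemma \ref{lem: strings} to choose a string $c$ with $v(c)=[x]$ and $c_1<d_1$.
Then $c+\varepsilon$ is a string of value $[x]+q$.
Since $M^{-1}\varepsilon=r/p$, and $r\cdot d=p+q-1$ by \eqref{eq: tail}, we get
\[
\oQ(x+q)-\oQ(x)=\frac{r\cdot(2c+\varepsilon-d)}{p}=\frac{2[x]+1-p}{p}.
\]
As $k\equiv lq \pmod p$, it follows by telescoping that
\[
h(x)=\frac1p\sum_{i=1}^l\big(2[x-iq]+1-p\big).
\]
Now $[y]-[y-1]$ equals $1$, except that it equals $1-p$ when $y\equiv0 \pmod p$.
Hence $h(x)-h(x-1)$ equals $2l/p$ for $x\notin S$ and $2(l-p)/p$ for $x\in S$.
Multiplied by $\theta/2$, these are the increments \eqref{eq: jump} of $g$.
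\end{proof}

\subsection{The case of equality.}

\begin{proof}[Proof of Theorem \ref{thm: minima}]
By Lemma \ref{lem: descent}, we may study $h$ in place of $g$.
Given $x\in\bZ/p$, choose strings $c$ and $c'$ whose values represent $x-k$ and $x$, and let $(b,u)$ be the coordinates of the pair.
Proposition \ref{prop: inequality} with $m=l$ gives $\{u_j\}=\lambda_j$ and
\[
h(x)=Q(c')-Q(c)\ \ge\ \mu, \qquad\text{where}\quad \mu=\sum_{j=1}^n d_jf(\lambda_j).
\]

{\em If $h(x)=\mu$, then $x$ is represented by some $x_e$.}
Define $e_j=b_j+d_j(u_j-\lambda_j)$, so that $v(c')=\sum_j(e_j+d_j\lambda_j)r_{j-1}$ by \eqref{eq: values}.
We must check that $e\in E$.
Condition \eqref{eq: equality} forces $|u_j|\le1$.
If $-1\le u_j<0$, then $b_j=d_j$ and $u_j=\lambda_j-1$, so $e_j=0$.
If $0<u_j<1$, then $b_j=0$ and $u_j=\lambda_j$, so again $e_j=0$.
Otherwise $j\in J$, and either $u_j=0$ and $e_j=b_j$, or else $u_j=1$, $b_j=0$, and $e_j=d_j$.
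Thus $e\in E$.

\smallskip
{\em Each $x_e$ is an integer with $h(x_e)=\mu$.}
Let $e\in E$, and put $a=e+N\lambda$, where $\lambda=(\lambda_1,\dots,\lambda_n)$.
This vector is integral, because $\lambda\equiv lr/p\pmod{\bZ^n}$ and $Nr=p\varepsilon$.
In the expression
\[
a_j=(e_j+d_j\lambda_j)+(\lambda_{j+1}-\lambda_{j-1}),
\]
the first summand lies in $[0,d_j]$ and the second lies in $(-1,1)$.
Hence $a$ is a string.
Define strings $c$ and $c'$ by taking $(c_j,c'_j)=(e_j,a_j)$ for $j$ odd and $(c_j,c_j')=(a_j,e_j)$ for $j$ even.
This pair has coordinates $(e,\lambda)$.
By \eqref{eq: values}, we have $v(c')=x_e$ and $v(c')-v(c)=p\lambda_1=k$.
Condition \eqref{eq: equality} holds, since $0\le\lambda_j<1$ for all $j$, and $\lambda_j=0$ whenever $e_j>0$.
Therefore $h(x_e)=\mu$.

\smallskip
{\em The $x_e$ are distinct modulo $p$.}
As $x_e-v(e)$ is independent of $e$, it suffices to treat the values $v(e)$.
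Since $1\notin J$, equation \eqref{eq: tail} gives $0\le v(e)\le r_0+r_1-1<p$.
Suppose that $e,e'\in E$ first differ at the index $j$.
Then $j\in J$, so $j<n$ and $j+1\notin J$.
By \eqref{eq: tail} and \eqref{eq: euclid},
\[
|v(e)-v(e')|\ \ge\ r_{j-1}-\sum_{i=j+2}^n d_ir_{i-1}=r_{j-1}-(r_j+r_{j+1}-1)\ \ge\ 1.
\]

\smallskip
{\em The maximum.}
The involution $c\mapsto d-c$ on strings preserves $Q$ and sends $v(c)$ to $p+q-1-v(c)$.
Hence $\oQ(q-1-x)=\oQ(x)$, and so $h(k+q-1-x)=-h(x)$.
It follows that $h$ has as many maxima as minima and that $\max h=-\mu$.
Finally, $\max g=\frac\theta2(\max h-\min h)=-\theta\mu$.
\end{proof}

\section{From minima to fibering.}
\label{s: fibering}

Nothing in this section is new: compare \cite[Section 5]{os:lens}, \cite[Section 3]{rasmussen}, and \cite[Section 5]{gl}.
We rely on two published theorems.
Dunfield and Thurston give an account of both \cite[Sections 4 and 5]{dt}.

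\begin{thm}[Stallings \cite{stallings}]
\label{thm: stallings}
Let $X$ be a compact, orientable, irreducible $3$-manifold.
An epimorphism $\phi:\pi_1(X)\to\bZ$ is induced by a fibration $X\to S^1$ if and only if $\ker\phi$ is finitely generated.
\end{thm}

\begin{thm}[Brown {\cite[Theorem 4.3]{brown}}]
\label{thm: brown}
Let $G=\langle\sigma,\tau\mid R\rangle$, where $R$ is a non-trivial cyclically reduced word, and let $\phi:G\to\bZ$ be an epimorphism with $\phi(\sigma)\ne0$ and $\phi(\tau)\ne0$.
Then $\ker\phi$ is finitely generated if and only if the values of $\phi$ on the non-empty initial subwords of $R$ attain their minimum once and their maximum once.
\end{thm}

Let $X$ be the exterior of $K=K(p,q,k)$.

\begin{lem}
\label{lem: presentation}
The group $\pi_1(X)$ has the presentation $\langle\sigma,\tau\mid R\rangle$, where $R=w_0w_1\cdots w_{p-1}$, with $w_x=\tau$ for $x\in S$ and $w_x=\sigma$ for $x\notin S$.
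\end{lem}

\begin{proof}
The knot splits $D_\beta$ into two half-disks.
One of them meets $\Sigma$ in the arc $\beta_1\subset\beta$ running through $z_0,z_q,\dots,z_{lq}=z_k$.
Cutting $X\cap V_\beta$ along the half-disks leaves a ball.
Thus $X\cap V_\beta$ is a handlebody whose group is free on a generator $\tau$ dual to the half-disk along $\beta_1$ and a generator $\sigma$ dual to the other one.
We choose both generators to cross $D_\beta$ in the same direction as $\alpha$ crosses $\beta$.

Let $D'\subset V_\alpha$ be a parallel copy of $D_\alpha$, on the side from which $\beta$ arrives at $\alpha$.
Cutting $V_\alpha$ along $D'$ leaves a ball that meets $K$ in an unknotted arc.
Hence $X$ is obtained from $X\cap V_\beta$ by attaching a $2$-handle along $\del D'$.
The curve $\del D'$ crosses $\beta$ once near each of $z_0,\dots,z_{p-1}$ in turn.
The crossing near $z_x$ lies on the segment of $\beta$ from $z_{x-q}$ to $z_x$, and this segment belongs to $\beta_1$ exactly when $x\in S$.
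So $\del D'$ spells the word $R$.
\end{proof}

Define $\phi(\sigma)=t$ and $\phi(\tau)=t-\theta$.
These integers are non-zero and coprime, and $\phi(R)=pt-l\theta=0$.
Thus $\phi$ is an epimorphism $\pi_1(X)\to\bZ$.
It is the only one up to sign, because $H_1(X)$ has rank one.
By \eqref{eq: jump},
\begin{equation}
\label{eq: prefixes}
\phi(w_0\cdots w_x)=g(x)-g(-1), \qquad 0\le x<p.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm: fiber}]
A sphere in $X$ bounds a ball in $L(p,q)$, and this ball cannot contain the homologically non-trivial knot $K$.
Hence $X$ is irreducible.
If $X$ fibers, then it does so with connected fiber, and such a fibration induces $\pm\phi$.
By Theorem \ref{thm: stallings}, $K$ therefore fibers if and only if $\ker\phi$ is finitely generated.
The word $R$ is positive, hence cyclically reduced.
By Theorem \ref{thm: brown} and \eqref{eq: prefixes}, $\ker\phi$ is finitely generated if and only if $g$ attains its minimum once and its maximum once.
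By Theorem \ref{thm: minima}, this happens if and only if $J$ is empty, that is, if and only if $\theta$ divides none of the remainders.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor: alexander}]
Let $A,B\in\bZ[T^{\pm1}]$ be the images of the Fox derivatives $\del R/\del\sigma$ and $\del R/\del\tau$ under $w\mapsto T^{\phi(w)}$.
The Alexander polynomial $\Delta$ is their greatest common divisor, defined up to a unit.
Put $P_i=(T^i-1)/(T-1)$.
The fundamental formula of the Fox calculus gives $AP_t+BP_{t-\theta}=0$.
Since $P_t$ and $P_{t-\theta}$ have no common factor, we can normalize $\Delta$ so that $A=-\Delta P_{t-\theta}$ and $B=\Delta P_t$.
Then $A+B=T^{t-\theta}\Delta P_\theta$.
On the other hand, $\del R/\del\sigma+\del R/\del\tau$ is the sum of the initial subwords of $R$ of lengths $0,\dots,p-1$.
By \eqref{eq: prefixes}, we conclude that
\[
\sum_{x\in\bZ/p}T^{g(x)}=(1+T+\dots+T^{\theta-1})\,\Delta
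\]
up to a unit.
Theorem \ref{thm: minima} gives the leading coefficient and the breadth of the left side, and the result follows.
\end{proof}

\end{document}
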